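# Sharp identification of mediation effects when parallel mediators share unmeasured confounders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuai, Liu, He and Li showed that direct and indirect effects through parallel mediators can be identified despite unmeasured mediator–outcome confounding. With $t$ confounders, their conditions call for at least $2t+1$ mediators and at least $t$ nonlinear terms in the mediator means. We replace these conditions by necessary and sufficient ones. When the mediator noise is independent of the confounders and no confounder is confined to one mediator, we determine exactly which outcome coefficients are identifiable, under a mild condition on characteristic functions. A mediator's coefficient can fail to be identifiable only if its noise is normal and it loads on an independent normal component of the confounders. Thus $t+1$ mediators can suffice, with no nonlinear term and with $t$ unknown, and this number cannot be lowered. Without independence, we give two weaker sufficient conditions in the original model and show when they are exact. We also construct $\sqrt n$-consistent estimators, one of which selects the relevant mediators consistently.

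## 1. Introduction

Mediation analysis splits the effect of a treatment into a part that passes through intermediate variables and a part that does not (Baron and Kenny, 1986). Randomizing the treatment does not randomize the mediators, so common causes of the mediators and the outcome are a standing threat to this decomposition. With several mediators, identification has been obtained from treatment–covariate interactions (Zheng and Zhou, 2015) and from heteroskedasticity (Wickramarachchi et al., 2023).

When the mediators are parallel, their mutual dependence carries information about the confounders. This idea comes from the study of multiple treatments (Wang and Blei, 2019), where it is known to be insufficient in the normal linear model (D'Amour, 2019). Identification has been restored by instruments or null treatments (Miao et al., 2023), by treatments that act as negative controls (Xie et al., 2024), and by a non-probit model for a binary outcome (Kong et al., 2022). Shuai et al. (2023a), hereafter SLHL, brought the idea to mediation. They project the confounders linearly on the mediator residuals and adjust for the projection. Their theorem needs the row-deletion condition of Anderson and Rubin (1956) and enough nonlinearity in the mediator means. It gives no conclusion when those means are linear.

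Non-normality is another source of identification. Linear non-Gaussian models with hidden variables usually take all sources to be independent and non-normal (Hoyer et al., 2008; Salehkaleybar et al., 2020). Tramontano et al. (2024) allow nonlinear confounding, described by a graph rather than a factor model. Shuai et al. (2023b) combine non-normal treatment noise with normal confounders and normal auxiliary covariates. Closest to our work in method are Reiersøl (1950) and Ben-Moshe (2021). They show that an errors-in-variables regression is unidentified exactly when a normal component can be moved between the regressors and the errors. Their outcome depends on the latent variables only, whereas ours also depends on the observed mediators.

In this paper, we compute the set of directions in which the outcome coefficients are ambiguous. Our main result, Theorem 2.4, does so for independent noise and shared confounding, and uses neither condition of SLHL. The confounders may be mutually dependent, and any of the variables may be normal. Two further results hold in the unrestricted model of SLHL, and each strictly extends their theorem. Theorem 2.2 replaces their nonlinearity condition by a weaker one, which is necessary when the noise and confounders are independent given treatment and covariates. Theorem 2.3 removes the row-deletion condition and is the best possible statement based on second moments. We then give estimators that work where the pseudo proxy regression of SLHL is singular.

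## 2. Notation, model and identification

Let $Z$ be a treatment, $X\in\mathbb R^q$ covariates, $M\in\mathbb R^p$ mediators and $Y$ an outcome. Let $U$ be a vector of at most $t$ unmeasured confounders. Write
$$W=(Z,X),\qquad V=(1,Z,M^\top,X^\top)^\top,\qquad g(W)=E(M\mid W),\qquad \check M=M-g(W).$$
With $\beta=(\beta_0,\beta_1,\beta_2^\top,\beta_3^\top)^\top$, the model of SLHL is
$$Y=\beta^\top V+\varphi^\top U+\eta,\qquad E(\eta\mid W,M,U)=0,\tag{2.1}$$
$$\check M=\Gamma U+\varepsilon,\qquad E(U\mid W)=0,\qquad E(\varepsilon\mid W,U)=0.\tag{2.2}$$
Here $\operatorname{cov}(U)=I$, and $\varepsilon_1,\dots,\varepsilon_p$ are independent given $(W,U)$, which expresses that the mediators are parallel. We take $\Sigma_\varepsilon=\operatorname{cov}(\varepsilon)=\operatorname{diag}(\sigma_1^2,\dots,\sigma_p^2)$ to be positive definite and put $\Sigma=\Gamma\Gamma^\top+\Sigma_\varepsilon$. All variables have finite variance, and $1,Z,X$ are linearly independent.

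The $j$th row of $\Gamma$ is $\gamma_j^\top$. For an index set $J$, the subscripts $J$ and $-J$ select the rows inside and outside $J$. We write $\operatorname{col}$ for column space and $e_j$ for the $j$th coordinate vector. Point masses count as normal laws.

Under their ignorability and parallel-mediator assumptions, SLHL show that the natural direct effect and the natural indirect effect through $M_j$ are
$$\mathrm{NDE}=\beta_1(z-z'),\qquad \mathrm{NIE}_j=\beta_{2j}E\{g_j(z,X)-g_j(z',X)\}.$$
Conversely, any law obeying (2.1)–(2.2) arises from potential outcomes that satisfy those assumptions: generate each $M_j(z)$ and $Y(z,m)$ from its conditional quantile function and an independent uniform variable. We therefore work with (2.1)–(2.2) directly.

Let $\Delta=\Sigma^{-1}\Gamma$, and let $L=\Delta^\top\check M$ be the pseudo proxy. The theorem of SLHL states that $\beta$ is identifiable if

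- **(i)** whichever row of $\Gamma$ is deleted, the remaining rows contain two disjoint submatrices of rank $t$;
- **(ii)** the components of $V$ and $L$ are linearly independent.

Define
$$\mathcal N=\{d\in\mathbb R^p: d^\top g(W)\text{ is affine in }(Z,X)\}.$$
The codimension of $\mathcal N$ counts the nonlinear terms in the mediator means. Under (i), condition (ii) says that $\mathcal N\cap\operatorname{col}\Delta=\{0\}$. Together the two conditions force $p\ge2t+1$ and at least $t$ nonlinear terms.

Neither condition involves $Y$, so they give identification for every outcome equation. We adopt the same notion. A *representation* is a joint law of $(W,M,\tilde U)$ that satisfies (2.2) with some loading matrix $\tilde\Gamma$ and has the observed law of $(W,M)$ as its margin. The *ambiguity set* $\mathcal D$ consists of all $d\in\mathbb R^p$ with the following property: some outcome obeying (2.1) with the true $U$ yields a law of $(Y,W,M)$ that the model also produces with $\beta_2+d$ in place of $\beta_2$.

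**Lemma 2.1.** *A vector $d$ lies in $\mathcal D$ if and only if $d\in\mathcal N$ and there are a representation $\tilde U$ and vectors $\varphi,\tilde\varphi$ such that*
$$\varphi^\top E(U\mid W,M)-\tilde\varphi^\top E(\tilde U\mid W,M)=d^\top\check M.\tag{2.3}$$
*The accompanying change in $\beta$ is the unique $b$ with $b^\top V=d^\top\check M$. The same holds when the representations are restricted to a subclass.*

Thus $\beta$ is identifiable exactly when $\mathcal D=\{0\}$, and $\beta_{2j}$ exactly when $d_j=0$ for all $d\in\mathcal D$. The direct effect is identifiable exactly when $Z$ has coefficient zero in $d^\top g$ for all $d\in\mathcal D$.

Call a random vector *regular* if its characteristic function has no real zero, or if its norm has a finite exponential moment of some positive order. We first keep (i) and sharpen (ii). Let $\mathcal J$ be the family of sets $J$ of $t$ rows for which $\Gamma_J$ is invertible, and put
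$$\mathcal V=\big\{v\in\mathbb R^t:\ \Delta v\in\mathcal N,\ \ E\{v^\top(U-L)\mid W,M_{-J}\}=0\text{ for all }J\in\mathcal J\big\}.$$

**Theorem 2.2.** *Suppose that* (i) *holds.*

(a) *$\mathcal D\subseteq\Delta\mathcal V$. In particular, $\beta$ is identifiable if $\mathcal V=\{0\}$.*

(b) *Suppose also that, given $W$, the variables $U,\varepsilon_1,\dots,\varepsilon_p$ are mutually independent and $\check M$ is regular. Then $\mathcal D=\Delta\mathcal V$, and $\beta$ is identifiable if and only if the components of $V$ and $E(U\mid W,M)$ are linearly independent.*

(c) *In the setting of* (b) *with $t=1$, $\beta$ fails to be identifiable if and only if all three of the following hold:*

1. *$\sum_j\gamma_jg_j(W)/\sigma_j^2$ is affine in $(Z,X)$;*
2. *given $W$, $U$ and every $\varepsilon_j$ with $\gamma_j\ne0$ are normal;*
3. *$\operatorname{var}(\varepsilon_j\mid W)=\sigma_j^2\operatorname{var}(U\mid W)$ whenever $\gamma_j\neq0$.*

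The criterion in (b) is condition (ii) with the linear projection $L$ replaced by the conditional mean of $U$. The extra assumptions in (b) concern the true law only, and competing representations are unrestricted. In (c), the theorem of SLHL covers the failure of the first property. Failure of either of the other two is equally sufficient.

The space $\mathcal V$ is determined by the observed law up to rotation, because $E(U\mid W,M_{-J})=\Gamma_J^{-1}E(\check M_J\mid W,M_{-J})$. Here some mediators serve as proxies for $U$ and the others as instruments, in the spirit of Miao et al. (2018).

We next drop (i). Let $\mathcal E_0$ be the set of diagonal matrices $D$ such that $\Sigma_\varepsilon+D$ is positive definite and $\Gamma\Gamma^\top-D$ is positive semidefinite of rank at most $t$.

**Theorem 2.3.** *For any $\Gamma$ the following hold.*

(a) *We have*
$$\mathcal D\subseteq\{d\in\mathcal N:\ \Sigma_\varepsilon d\in\operatorname{col}\Gamma+\operatorname{col}D\text{ for some }D\in\mathcal E_0\},\tag{2.4}$$
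*with equality when $(U,\varepsilon)$ is normal and independent of $W$.*

(b) *If $D\in\mathcal E_0$ and $T=\{j:D_{jj}\ne0\}$, then $|T|\le2\{t-\operatorname{rank}(\Gamma_{-T})\}$. In particular,* (i) *implies $\mathcal E_0=\{0\}$.*

(c) *Let $\Gamma$ have $t<p$ columns. For Lebesgue-almost every $(\Gamma,\Sigma_\varepsilon)$, the right side of* (2.4) *is $\mathcal N\cap\operatorname{col}\Delta$ if $(p-t)^2>p+t$, and is all of $\mathcal N$ if $(p-t)^2<p+t$.*

By (a), no condition on $(g,\Gamma,\Sigma_\varepsilon)$ alone can improve on (2.4). Under (i) and (ii) its right side is $\{0\}$, which recovers the theorem of SLHL. Part (b) makes the bound easy to use when (i) fails. For instance, let one confounder load on $M_1,M_2,M_3$ and a second on $M_4,M_5$. The only possible nonempty $T$ is $\{4,5\}$, so three nonlinear terms in general position suffice.

Part (c) rests on the classical Ledermann bound of factor analysis (Shapiro, 1985; Bekker and ten Berge, 1997). When $(p-t)^2<p+t$, second moments identify $\beta$ only if there are $p$ nonlinear terms. Our main theorem passes this barrier by using the whole distribution.

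**Assumption 1 (Independent noise and shared confounding).** (a) $W,U,\varepsilon_1,\dots,\varepsilon_p$ are mutually independent. (b) $\Gamma$ has full column rank after the deletion of any one row.

Part (b) asks for one full-rank submatrix where (i) asks for two. Equivalently, $\Gamma$ has full column rank and no $e_j$ lies in $\operatorname{col}\Gamma$. It is the linear form of the assumption of no single-cause confounders in Wang and Blei (2019), and it allows $p=t+1$. The components of $U$ may be dependent.

Let $\mathcal D_1$ be the ambiguity set when all representations are required to satisfy Assumption 1. Write $f_U$ and $f_j$ for the characteristic functions of $U$ and $\varepsilon_j$, and define the subspace
$$\mathcal G=\{v:\ v^\top\nabla f_U(y)=-(v^\top y)f_U(y)\text{ for all }y\}.$$
Solving this differential equation shows that a unit vector $v$ lies in $\mathcal G$ exactly when $v^\top U$ is normal and independent of $U-vv^\top U$.

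Let $\mathcal E_1$ be the set of $D\in\mathcal E_0$ such that no $e_j$ lies in $\operatorname{col}(\Gamma\Gamma^\top-D)$ and
$$f_U(\Gamma^\top s)e^{s^\top Ds/2},\qquad f_j(s_j)e^{-D_{jj}s_j^2/2}\quad(j=1,\dots,p)\tag{2.5}$$
are all characteristic functions. These matrices describe the possible exchanges of normal noise between $\Gamma U$ and $\varepsilon$. The zero matrix is always one of them.

**Theorem 2.4.** *Suppose that Assumption 1 holds and $\check M$ is regular. Then $d\in\mathcal D_1$ if and only if*

- *$d\in\mathcal N$;*
- *$d_j=0$ for every $j$ such that $\varepsilon_j$ is not normal; and*
- *$\Sigma_\varepsilon d\in\Gamma\mathcal G+\operatorname{col}D$ for some $D\in\mathcal E_1$.*

*Hence $\beta$ is identifiable if and only if no nonzero $d$ has these three properties.*

The three requirements correspond to three sources of information: nonlinear means, non-normal noise and non-normal confounders. An ambiguous direction must escape all of them.

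**Corollary 2.5.** *Under the conditions of Theorem 2.4:*

(a) *$\beta_{2j}$ is identifiable if $\varepsilon_j$ is not normal, or if $\gamma_j$ is orthogonal to $\mathcal G$. This holds for every value of the bound $t$, so the number of confounders need not be known. In particular, $\beta$ is identifiable if no $\varepsilon_j$ is normal or if $\mathcal G=\{0\}$.*

(b) *If $\mathcal E_1=\{0\}$, as under* (i)*, then*
$$\mathcal D_1=\mathcal N\cap\{\Sigma_\varepsilon^{-1}\Gamma u:\ u\in\mathcal G,\ \gamma_j^\top u=0\text{ whenever }\varepsilon_j\text{ is not normal}\}.\tag{2.6}$$

The conclusion for non-normal noise survives arbitrary nonlinear confounding of the outcome. This addresses, for the outcome equation, a question raised in the discussion of SLHL.

**Theorem 2.6.** *Fix $j$. Consider all models in which $\varphi^\top U$ in* (2.1) *is replaced by any integrable $h(U,W)$, $U$ has any finite dimension, $U,\varepsilon_1,\dots,\varepsilon_p$ are mutually independent given $W$, and $e_j\notin\operatorname{col}\Gamma$. If the law of $\varepsilon_j$ given $W$ is non-normal with positive probability, then $\beta_{2j}$ is identifiable in this class.*

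**Example 1.** Let $M_j=Z+X+U+\varepsilon_j$, with $t=1$, independent errors of unit variance and $\check M$ regular. For $p=3$ this is the first example of SLHL with its interaction term removed, and (ii) fails. By Theorem 2.2, $\beta$ is identifiable if and only if at least one of $U,\varepsilon_1,\varepsilon_2,\varepsilon_3$ is not normal.

For $p=2$, condition (i) fails as well. If $U$ is not normal, then $\mathcal D_1=\{0\}$. If $U$ is normal, $\mathcal D_1$ is spanned by those $e_j$ for which $\varepsilon_j$ is normal. Indeed, when $U$ and $\varepsilon_1$ are normal, the invertible matrix $\operatorname{diag}(-1/2,1/3)$ lies in $\mathcal E_1$, and the case of $\varepsilon_2$ is symmetric.

**Example 2.** The criterion in Theorem 2.2(b) is false without the independence assumption. Given a variable $A$, let $M_1,M_2,M_3\in\{-1,1\}$ be independent with mean $A$. Take $U=\sqrt3A$, and let $W$ be independent of $(A,M)$. The law of $M$ depends only on the first three moments of $A$.

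Let $A=\pm1/\sqrt3$ with equal probabilities. Then $E(A\mid M)$ is odd in $\sum_jM_j$ and takes the values $1/3$ and $5/9$ when this sum is $1$ and $3$, so it is not affine. The uniform law on $[-1,1]$ has the same first three moments and gives the conditional mean $\sum_jM_j/5$. Lemma 2.1 with $\varphi=0$ now shows that $(1,1,1)^\top\in\mathcal D$.

**Remark 1.** Shared confounding cannot be dropped from Corollary 2.5. Suppose that Assumption 1(a) holds, $e_j\in\operatorname{col}\Gamma$, $g_j$ is affine, and $\varepsilon_j$ is a sum of two independent identically distributed terms, as a centered gamma variable is. Then $\beta_{2j}$ is not identifiable, even among representations with independent noise. This applies to every $j$ when $\Gamma$ is square and invertible, so the requirement $p\ge t+1$ cannot be lowered.

**Remark 2.** The ambiguity in (2.6) is not confined to special outcomes. Let $\eta$ be normal with positive variance and independent of $(W,U,\varepsilon)$. Then, for every $\beta$ and $\varphi$, each sufficiently small $d$ in the right side of (2.6) gives an observationally equivalent value $\beta_2+d$.

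## 3. Estimation and inference

Suppose we observe $n$ independent copies of $(Y,W,M)$, and write $\hat E$ for the sample average. Assume that $g(W)=\Theta B(W)$ for a known vector $B(W)$ of linearly independent functions that includes $1,Z,X$.

We first treat the setting of Theorem 2.2(a). Put $\xi=(\beta^\top,\varphi^\top)^\top$ and $R=(V^\top,L^\top)^\top$. Let $\nu$ collect $\Theta$, $\Gamma$ and $\Sigma_\varepsilon$, with the rotation of $\Gamma$ fixed. The procedure has three steps.

1. Estimate $\nu$ by regression and factor analysis, as in SLHL.

2. Draw points $c_1,\dots,c_t$ from a density on $\mathbb R^{p+q+1}$, independently of each other and of the data. For each set $J$ of $t$ rows, let
$$h_{J\ell}=\exp\{-\|(W,M_{-J})-c_{\ell,-J}\|^2/2\},$$
where $c_{\ell,-J}$ omits the coordinates corresponding to $M_J$. Let $m(\xi,\nu)$ stack $R(Y-\xi^\top R)$ and all the variables
$$h_{J\ell}\{\det(\Gamma_J)(Y-\beta^\top V)-\varphi^\top\operatorname{adj}(\Gamma_J)\check M_J\},\tag{3.1}$$
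where $\operatorname{adj}$ is the adjugate. Write $\hat E\,m(\xi,\hat\nu)=\hat a-\hat A\xi$, and let $\bar\xi$ minimize $\|\hat a-\hat A\xi\|^2$.

3. For tuning parameters $\delta,\lambda_n>0$, compute
$$\hat\xi=\arg\min_\xi\ n\|\hat a-\hat A\xi\|^2+\lambda_n\sum_{j=1}^p|\bar\beta_{2j}|^{-\delta}|\beta_{2j}|.$$

The first block of $m$ consists of the normal equations of SLHL. The added instruments follow an idea of Bierens (1990), and the penalty is the adaptive lasso of Zou (2006). Using the adjugate avoids having to decide which $\Gamma_J$ are invertible. Let $A$ be the population version of $\hat A$. A star restricts $\xi$, or the columns of $A$, to the unpenalized coordinates and the nonzero coordinates of $\beta_2$.

**Theorem 3.1.** *Suppose that* (i) *holds, $\mathcal V=\{0\}$, and $Y,M,B(W)$ have finite fourth moments. Suppose that $\hat\nu-\nu=\hat E\iota+o_p(n^{-1/2})$ for a centered square-integrable influence function $\iota$. Let $\lambda_n=o(\sqrt n)$ and $\lambda_nn^{(\delta-1)/2}\to\infty$. Then, for almost every $(c_1,\dots,c_t)$, the matrix $A$ has full column rank, and*

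(a) *$\hat\beta_2$ has the same support as $\beta_2$ with probability tending to one;*

(b) *$\sqrt n(\hat\xi_*-\xi_*)\to N(0,K\Omega K^\top)$ in distribution, where $K=(A_*^\top A_*)^{-1}A_*^\top$ and $\Omega=\operatorname{cov}\{m+E(\partial m/\partial\nu^\top)\iota\}$.*

In the setting of Theorem 2.2(b), the oracle property therefore holds whenever $\beta$ is identifiable. The pathway tests of SLHL can then be applied to the selected mediators.

When (i) fails, skewed noise gives an estimator that needs neither $t$ nor a factor analysis. It is a higher-moment instrumental variable estimator in the tradition of Geary (1942). Fix $j$, and let $Q$ list $\check M_j^2$ and the products $\check M_k\check M_l$ with $k<l$. Put $\check Y=Y-E(Y\mid W)$, $G=E(Q\check M^\top)$ and $G_Y=E(Q\check Y)$. Estimate $G$ and $G_Y$ using the residuals from regressing $M$ and $Y$ on $B(W)$. Set $\hat\theta=\hat G^\dagger\hat G_Y$, where $\dagger$ denotes the pseudo-inverse after singular values below $n^{-1/4}$ are set to zero.

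**Theorem 3.2.** *Suppose that Assumption 1 holds, $Y,M,B(W)$ have finite sixth moments, and $E(\varepsilon_j^3)\neq0$. Then $G\theta=G_Y$ is solvable, and every solution has $\theta_j=\beta_{2j}$. Moreover, $\sqrt n(\hat\theta_j-\beta_{2j})$ converges in distribution to a centered normal law.*

## 4. Discussion

For independent noise and shared confounding, Theorem 2.4 characterizes identification for every regular law of the mediator residuals. Nonlinear mediator means are needed only in directions where both the noise and the confounders have normal structure.

Several questions remain. First, when the law of the noise depends on $U$, we prove the inclusion $\mathcal D\subseteq\Delta\mathcal V$ but not the reverse one. Example 2 shows that the criterion based on $E(U\mid W,M)$ does not extend to that case. We do not know whether $\mathcal V=\{0\}$ is always necessary there. Second, describing $\mathcal E_1$ in general includes the classical uniqueness problem of factor analysis, although Corollary 2.5(a) avoids it. Third, the asymptotic results keep $p$ and the data law fixed. Identification from non-normality becomes weak near the normal model, and it relies on the outcome being linear in the mediators. We have not studied finite-sample performance.

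## Appendix

Tildes mark the quantities of a competing representation. Let $F$ be the characteristic function of $\check M$. If $F$ has no zero, put $O=\mathbb R^p$. Otherwise let $O$ be a small open cube centered at the origin on which $F\ne0$. On $O$, each characteristic function that is a factor of $F$ has a continuous logarithm vanishing at $0$. These logarithms are twice continuously differentiable, because variances are finite. We write $\kappa_U=\log f_U$ and $\kappa_j=\log f_j$.

Regularity is used only to pass from $O$ to the whole space. If $F$ has no zero there is nothing to do. If $\check M$ has an exponential moment, so do its independent summands. Their characteristic functions are then real analytic, as is $E(\rho e^{is^\top\check M})$ for square-integrable $\rho$. Identities between such functions extend from a neighborhood of $0$ to the whole space.

We also use two standard facts. First, $E(\rho\mid\check M)=0$ if and only if $E(\rho e^{is^\top\check M})=0$ for all $s$. Second, by Marcinkiewicz's theorem, a univariate characteristic function that equals the exponential of a polynomial near $0$ is normal (Kagan et al., 1973, Chapter 1).

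### A. Proof of Lemma 2.1

**Proof sketch:** necessity follows by equating two regressions of $Y$. For sufficiency, we couple the two representations and build an outcome that fits both. Details follow.

Suppose two models give the same observed law. Put $b=\tilde\beta-\beta$ and $d=\tilde\beta_2-\beta_2$. Equating the two expressions for $E(Y\mid W,M)$ gives
$$\varphi^\top E(U\mid W,M)-\tilde\varphi^\top E(\tilde U\mid W,M)=b^\top V.$$
Conditioning on $W$ gives $b^\top E(V\mid W)=0$. Hence $d\in\mathcal N$ and $b^\top V=d^\top\check M$. The vector $b$ is unique because the components of $V$ are linearly independent.

Conversely, let $d\in\mathcal N$ satisfy (2.3), and choose $b$ with $b^\top V=d^\top\check M$. Couple $U$ and $\tilde U$ so that they are independent given $(W,M)$. For any $\beta$, set
$$Y=\beta^\top V+\varphi^\top U+\tilde\varphi^\top\{\tilde U-E(\tilde U\mid W,M)\}.$$
By (2.3), the same variable equals
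$$(\beta+b)^\top V+\tilde\varphi^\top\tilde U+\varphi^\top\{U-E(U\mid W,M)\}.$$
The last terms of these two expressions have mean zero given $(W,M,U)$ and $(W,M,\tilde U)$, respectively. So both satisfy (2.1). ∎

### B. Proof of Theorem 2.2

**Proof sketch:** the mean of $U$ given $(W,M_{-J})$ is the same in every representation, which gives (a). Under independence, a telescoping argument extends the resulting restriction from $M_{-J}$ to all of $M$. Details follow.

(a) Let $d\in\mathcal D$ and consider (2.3). By Theorem 2.3(b), whose proof does not use the present theorem, $\tilde\Gamma\tilde\Gamma^\top=\Gamma\Gamma^\top$. After rotating $\tilde U$ we may assume $\tilde\Gamma=\Gamma$. Put $v=\varphi-\tilde\varphi$. Multiplying (2.3) by $\check M$ and taking expectations gives $\Gamma v=\Sigma d$. Thus $\Delta v=d\in\mathcal N$ and $d^\top\check M=v^\top L$.

For $J\in\mathcal J$, conditional independence gives $E(\varepsilon_J\mid W,U,M_{-J})=0$, and likewise for $\tilde\varepsilon_J$. Hence
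$$E(U\mid W,M_{-J})=\Gamma_J^{-1}E(\check M_J\mid W,M_{-J})=E(\tilde U\mid W,M_{-J}).$$
Conditioning (2.3) on $(W,M_{-J})$ now shows that $v\in\mathcal V$.

(b) Let $v\in\mathcal V$, $d=\Delta v$ and $u=v-\Gamma^\top d$. Then $\rho=v^\top(U-L)=u^\top U-d^\top\varepsilon$. Work conditionally on $W=w$, outside a null set of values $w$. Put $a(y)=u^\top\nabla\kappa_U(y)$ and $b_k=d_k\kappa_k'$. These functions vanish at $0$. Independence gives, for $s\in O$,
$$E(\rho e^{is^\top\check M})=-iF(s)\Big\{a(\Gamma^\top s)-\sum_kb_k(s_k)\Big\}.\tag{B.1}$$
Since $v\in\mathcal V$, this vanishes whenever $s_J=0$ for some $J\in\mathcal J$.

Fix $j$. By (i) there are disjoint $J,J'\in\mathcal J$ that avoid $j$. Use (B.1) for $s$ supported on $J'\cup\{j\}$, and subtract the same identity with $s_j=0$. With $y=\Gamma_{J'}^\top s_{J'}$, this gives
$$a(y+s_j\gamma_j)=a(y)+b_j(s_j).$$
As $\Gamma_{J'}$ is invertible, this holds for all $(y,s_j)$ if $O=\mathbb R^p$, and for all small $(y,s_j)$ otherwise. Applying it for $j=1,\dots,p$ in turn yields
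$$a(\Gamma^\top s)=\sum_jb_j(s_j)\tag{B.2}$$
on the same kind of domain. By regularity, the left side of (B.1) vanishes for every $s$. Therefore
$$E(v^\top U\mid W,M)=v^\top L=d^\top\check M.$$
Lemma 2.1 with $\varphi=v$ and $\tilde\varphi=0$ gives $d\in\mathcal D$. So $\mathcal D=\Delta\mathcal V$. Since $d\in\mathcal N$, we have also shown that $E(v^\top U\mid W,M)$ is linear in $V$.

Conversely, suppose $E(v^\top U\mid W,M)=b^\top V$. Conditioning on $W$ shows that $b^\top V=d^\top\check M$ for some $d\in\mathcal N$. Taking covariances with $\check M$ gives $d=\Delta v$, so $v\in\mathcal V$. As $\Delta$ is injective, the stated criterion follows.

(c) Take $v=1$. Then $\Sigma_\varepsilon d=\Gamma u$, so $u\ne0$ and $d_j=u\gamma_j/\sigma_j^2$. The first property says that $d\in\mathcal N$. Given this, part (b) shows that $1\in\mathcal V$ if and only if (B.2) holds for almost every $w$.

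Apply (B.2) on two coordinates with nonzero loadings. This gives $a(y+y')=a(y)+a(y')$ near $0$, so the continuous function $a$ is linear there. Thus $U$ is conditionally normal, with variance $\tau$, say. For $\gamma_j\neq0$, (B.2) then gives $\kappa_j'(s)=-\tau\sigma_j^2s$. These are the second and third properties. Conversely, they imply (B.2). ∎

### C. Proof of Theorem 2.3

**Proof sketch:** part (a) is the covariance form of (2.3). Parts (b) and (c) follow from Schur complements. Details follow.

(a) For a competing representation put $D=\tilde\Sigma_\varepsilon-\Sigma_\varepsilon$. Then $\tilde\Gamma\tilde\Gamma^\top=\Gamma\Gamma^\top-D$, so $D\in\mathcal E_0$. Equation (2.3) implies
$$\Gamma\varphi-\tilde\Gamma\tilde\varphi=\Sigma d.\tag{C.1}$$
Write $\tilde\Gamma\tilde\varphi=(\Gamma\Gamma^\top-D)x$. Then $\Sigma_\varepsilon d=\Gamma\{\varphi-\Gamma^\top(d+x)\}+Dx$, which proves (2.4).

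In the normal case, let $d\in\mathcal N$ and $\Sigma_\varepsilon d=\Gamma v+Dx$ with $D\in\mathcal E_0$. Take the normal representation with noise covariance $\Sigma_\varepsilon+D$. Set $\varphi=v+\Gamma^\top(d+x)$ and $\tilde\varphi=\tilde\Gamma^\top x$. Then (C.1) holds. Since $E(U\mid W,M)=\Gamma^\top\Sigma^{-1}\check M$, and similarly for $\tilde U$, equation (2.3) follows.

(b) The matrices $\Gamma\Gamma^\top$ and $\Gamma\Gamma^\top-D$ are positive semidefinite and agree outside the $T\times T$ block. Their common block indexed by the complement of $T$ has rank $k=\operatorname{rank}(\Gamma_{-T})$. The two generalized Schur complements of that block each have rank at most $t-k$. Their difference is the $T\times T$ block of $D$, of rank $|T|$. Hence $|T|\le2(t-k)$.

Suppose (i) holds and $j\in T$. Each of two disjoint rank-$t$ submatrices avoiding row $j$ has at least $t-k$ rows in $T$. So $|T|\ge2(t-k)+1$, a contradiction.

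(c) Bekker and ten Berge (1997) prove that if $(p-t)^2>p+t$, the diagonal matrix in a $t$-factor decomposition is unique for almost every $(\Gamma,\Sigma_\varepsilon)$. That is, $\mathcal E_0=\{0\}$. Also, $\Sigma_\varepsilon d\in\operatorname{col}\Gamma$ is equivalent to $d\in\operatorname{col}\Delta$. This gives the first claim.

Now put $k=p-t$ and suppose $(p-t)^2<p+t$, which means $k(k+1)/2\le p-1$. For almost every $\Gamma$, the first $t$ rows form an invertible matrix. A small $D$ then lies in $\mathcal E_0$ exactly when the Schur complement $S(D)$ of the leading $t\times t$ block of $\Gamma\Gamma^\top-D$ vanishes. The derivative of $S$ at $0$ is $D\mapsto-\sum_jD_{jj}N_jN_j^\top$. Here $N_j^\top$ are the rows of a $p\times k$ matrix whose columns span $\ker\Gamma^\top$.

The matrices $NN^\top$ with $N\in\mathbb R^k$ span the symmetric $k\times k$ matrices, a space of dimension $k(k+1)/2$. So for almost every $\Gamma$, any $p-1$ of the matrices $N_jN_j^\top$ span this space. By the implicit function theorem, $\{S=0\}$ is then a manifold near $0$. Its tangent space lies in no hyperplane $\{D_{jj}=0\}$. Hence $\mathcal E_0$ contains an invertible $D$, and the right side of (2.4) is $\mathcal N$. ∎

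### D. Proofs of Theorem 2.4 and Corollary 2.5

**Proof sketch:** we differentiate log characteristic functions in directions that annihilate the confounders, as in the Darmois–Skitovich argument. This shows that representations differ only by an exchange of normal noise, and it turns (2.3) into a solvable functional equation. Details follow.

Put $K_0(s)=\kappa_U(\Gamma^\top s)$. For any representation satisfying Assumption 1, we have on $O$
$$\log F(s)=K_0(s)+\sum_k\kappa_k(s_k)=\tilde K_0(s)+\sum_k\tilde\kappa_k(s_k).\tag{D.1}$$
Fix $j$. Since $e_j$ lies in neither column space, there are $\omega\in\ker\Gamma^\top$ and $\tilde\omega\in\ker\tilde\Gamma^\top$ with $\omega_j=\tilde\omega_j=1$. The derivative along $\omega$ annihilates every function of $\Gamma^\top s$. The derivative along $\tilde\omega$ annihilates $\tilde K_0$.

*Step 1: the representations.* Differentiate (D.1) along both vectors:
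$$\sum_k\omega_k\tilde\omega_k\{\tilde\kappa_k''(s_k)-\kappa_k''(s_k)\}=0.$$
Varying $s_j$ alone shows that $\tilde\kappa_j''-\kappa_j''$ is constant. Its value at $0$ is $-D_{jj}$, where $D=\tilde\Sigma_\varepsilon-\Sigma_\varepsilon$. All means are zero and $j$ is arbitrary, so
$$\tilde\kappa_j(s_j)=\kappa_j(s_j)-D_{jj}s_j^2/2,\qquad \tilde K_0(s)=K_0(s)+s^\top Ds/2.\tag{D.2}$$
By regularity, the functions in (2.5) are the characteristic functions of $\tilde\Gamma\tilde U$ and $\tilde\varepsilon_j$. Hence $D\in\mathcal E_1$.

Conversely, let $D\in\mathcal E_1$. Take variables with the characteristic functions (2.5), independent of each other and of $W$. The first has mean zero and covariance $\Gamma\Gamma^\top-D$. It can therefore be written as $\tilde\Gamma\tilde U$, with $\operatorname{cov}(\tilde U)=I$ and $\tilde\Gamma$ of full column rank. This is a representation that satisfies Assumption 1 and (D.2).

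*Step 2: linear derivatives.* We claim that, for vectors $v$ and $\ell$,
$$v^\top\nabla\kappa_U(\Gamma^\top s)=\ell^\top s\ \text{ on }O\quad\Longleftrightarrow\quad v\in\mathcal G\ \text{ and }\ \ell=-\Gamma v.\tag{D.3}$$
The implication from right to left is immediate. For the other, differentiate at $0$ and use $\nabla^2\kappa_U(0)=-I$ to get $\ell=-\Gamma v$. Thus $v^\top\nabla\kappa_U(y)=-v^\top y$ on $\Gamma^\top O$. As $\Gamma$ has full column rank, this set is the whole space or a neighborhood of $0$. Regularity gives $v\in\mathcal G$.

*Step 3: solving (2.3).* Fix a representation and its matrix $D$. By full column rank we can write $\varphi=\Gamma^\top x_0$ and $\tilde\varphi=\tilde\Gamma^\top x$. Multiply (2.3) by $e^{is^\top\check M}$, take expectations and divide by $-iF(s)$. By independence and regularity, (2.3) is equivalent to
$$x_0^\top\nabla K_0-x^\top\nabla\tilde K_0=d^\top\nabla\log F\quad\text{on }O.$$
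Put $v=\Gamma^\top(x_0-x-d)$. By (D.1) and (D.2), this equation reads
$$v^\top\nabla\kappa_U(\Gamma^\top s)=\sum_k\{D_{kk}x_ks_k+d_k\kappa_k'(s_k)\}.\tag{D.4}$$
For fixed $x$ and $d$, every $v$ arises from some $x_0$. So (2.3) has a solution exactly when (D.4) holds for some $v$ and $x$.

Suppose (D.4) holds. Differentiating along $\omega$ gives
$$\sum_k\omega_k\{D_{kk}x_k+d_k\kappa_k''(s_k)\}=0.$$
Varying $s_j$ shows that $d_j\kappa_j''$ is constant. Hence $d_j=0$ or $\varepsilon_j$ is normal, for every $j$.

Whenever $d$ has this property, $d_j\kappa_j'(s_j)=-d_j\sigma_j^2s_j$ for all $j$. The right side of (D.4) is then $(Dx-\Sigma_\varepsilon d)^\top s$. By (D.3), equation (D.4) holds if and only if
$$v\in\mathcal G\qquad\text{and}\qquad\Sigma_\varepsilon d=\Gamma v+Dx.$$
Step 1 and Lemma 2.1 now give both directions of Theorem 2.4.

*Proof of Corollary 2.5.* Part (b) and the claim for non-normal $\varepsilon_j$ are immediate. For the remaining claim, let $D\in\mathcal E_1$ and take its representation. Differentiating the second identity of (D.2) along $\tilde\omega$ gives
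$$(\Gamma^\top\tilde\omega)^\top\nabla\kappa_U(\Gamma^\top s)=-(D\tilde\omega)^\top s.$$
By (D.3), $D\tilde\omega\in\Gamma\mathcal G$. If $\gamma_j$ is orthogonal to $\mathcal G$, the $j$th coordinate gives $D_{jj}=0$. Then $\sigma_j^2d_j=\gamma_j^\top v+D_{jj}x_j=0$ for every $d\in\mathcal D_1$. No step used the value of $t$. ∎

### E. Proof of Theorem 2.6

**Proof sketch:** the function $h$ contributes only a function of $\Gamma^\top s$, which a finite difference removes. Details follow.

Take two models in the class with the same observed law, and let $d=\tilde\beta_2-\beta_2$. Condition on a value $w$, outside a null set, at which $\varepsilon_j$ is not normal. Near $s=0$, independence gives
$$\frac{E\{h(U,w)e^{is^\top\check M}\}}{F(s)}=\frac{E\{h(U,w)e^{is^\top\Gamma U}\}}{f_U(\Gamma^\top s)},$$
which is a function of $\Gamma^\top s$. The same holds in the competing model with $\tilde\Gamma$. Equate the two expressions for $E(Ye^{is^\top\check M})/F(s)$ and use the first decomposition in (D.1). This gives
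$$\sum_kd_k\kappa_k'(s_k)=H(\Gamma^\top s)+\tilde H(\tilde\Gamma^\top s)$$
near $0$, for some functions $H$ and $\tilde H$.

Choose $\omega$ and $\tilde\omega$ as in Appendix D. Take successive finite differences with small increments $a\omega$, $b\tilde\omega$ and $ce_j$. The first two remove the right side, and the third removes the terms with $k\ne j$. So all small third differences of $d_j\kappa_j'$ vanish.

A continuous function with this property is a polynomial near $0$. If $d_j\neq0$, Marcinkiewicz's theorem makes $\varepsilon_j$ normal, a contradiction. ∎

### F. Proofs of Remarks 1 and 2

**Proof sketch:** both claims follow by constructing the competing model. Details follow.

For Remark 1, write $\varepsilon_j=\zeta_1+\zeta_2$ with independent identically distributed terms. Define a new representation by $\tilde\Gamma\tilde U=\Gamma U+\zeta_1e_j$ and $\tilde\varepsilon_j=\zeta_2$, keeping the other errors. It needs no further confounder, since $e_j\in\operatorname{col}\Gamma$. By symmetry, $E(\zeta_1\mid\check M)=E(\zeta_2\mid\check M)$. Call this variable $\mu$. Then
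$$E(\gamma_j^\top U\mid\check M)=\check M_j-2\mu,\qquad E(\tilde\gamma_j^\top\tilde U\mid\check M)=\check M_j-\mu.$$
So (2.3) holds with $d=e_j$, $\varphi=-\gamma_j$ and $\tilde\varphi=-2\tilde\gamma_j$.

For Remark 2, let $d=\Sigma_\varepsilon^{-1}\Gamma u\neq0$ belong to the right side of (2.6), and put $\rho=u^\top U-d^\top\varepsilon$. Write $\varphi^\top U=a\rho+\zeta$ with $\zeta$ uncorrelated with $\rho$. The variable $\rho$ is linear in $u^\top U$ and the normal errors. These form a normal vector independent of $W$, the other errors, and the part of $U$ orthogonal to $u$. Since $\operatorname{cov}(\check M,\rho)=\Gamma u-\Sigma_\varepsilon d=0$, it follows that $\rho$ is normal and independent of $(W,M,\zeta)$.

Choose $b$ with $b^\top V=d^\top\check M$, and put $v=u+\Gamma^\top d$. Then
$$(\beta+b)^\top V+(\varphi-v)^\top U=\beta^\top V+\zeta+(a-1)\rho.$$
Add an independent normal error with variance $\operatorname{var}(\eta)+(2a-1)\operatorname{var}(\rho)$. This reproduces the law of $(Y,W,M)$. The variance is positive for small $d$, because $a\operatorname{var}(\rho)=\varphi^\top u$ and $\operatorname{var}(\rho)$ tend to zero with $d$. ∎

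### G. Proof of Theorem 3.1

**Proof sketch:** each random instrument removes a dimension from the unidentified subspace. The oracle property then follows from the optimality conditions, as in Zou (2006). Details follow.

The first block of $m$ has mean zero, since $\varphi^\top(U-L)+\eta$ is uncorrelated with $R$. The expression in braces in (3.1) equals $\det(\Gamma_J)\eta-\varphi^\top\operatorname{adj}(\Gamma_J)\varepsilon_J$. This has mean zero given $(W,M_{-J})$. Hence $Em(\xi,\nu)=0$.

Suppose $A$ annihilates $(b^\top,-v^\top)^\top$. The first block gives $b^\top V=v^\top L$, so $\Delta v\in\mathcal N$. The other blocks then give
$$E\{h_{J\ell}\,v^\top(U-L)\}=0\qquad(J\in\mathcal J)\tag{G.1}$$
for $\ell=1,\dots,t$. Let $\mathcal V_\ell$ be the space of $v$ with $\Delta v\in\mathcal N$ that satisfy (G.1) for the first $\ell$ centers.

If $0\ne v\in\mathcal V_{\ell-1}$, then $v\notin\mathcal V$. So $E\{v^\top(U-L)\mid W,M_{-J}\}\ne0$ for some $J\in\mathcal J$. As a function of $c_{\ell,-J}$, the left side of (G.1) is the convolution of a nonzero finite signed measure with a Gaussian kernel. It is real analytic and not identically zero, so it is nonzero almost everywhere. Thus $v\notin\mathcal V_\ell$ for almost every $c_\ell$. By induction and Fubini's theorem, $\mathcal V_t=\{0\}$ almost everywhere. Then $v=0$ and $b=0$, so $A$ has full column rank.

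The function $m$ is smooth in $\nu$. Locally, it and its derivative are bounded by a quadratic polynomial in $(Y,M,B(W))$. A first-order expansion gives
$$\hat A\to A\ \text{ in probability},\qquad\sqrt n(\hat a-\hat A\xi)\to N(0,\Omega)\ \text{ in distribution}.$$
In particular, $\bar\xi-\xi=O_p(n^{-1/2})$.

Let $\xi^\circ$ minimize the penalized criterion with the unstarred coordinates held at zero. The penalty weights on the starred coordinates are $O_p(1)$, and $\lambda_n=o(\sqrt n)$. The optimality conditions therefore give
$$\sqrt n(\xi^\circ_*-\xi_*)=(\hat A_*^\top\hat A_*)^{-1}\hat A_*^\top\sqrt n(\hat a-\hat A\xi)+o_p(1).\tag{G.2}$$
If $\beta_{2j}=0$, the derivative of the quadratic term with respect to $\beta_{2j}$ at $\xi^\circ$ is $O_p(\sqrt n)$. The corresponding penalty weight satisfies
$$n^{-1/2}\lambda_n|\bar\beta_{2j}|^{-\delta}=\lambda_nn^{(\delta-1)/2}|\sqrt n\bar\beta_{2j}|^{-\delta}\to\infty$$
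in probability. So, with probability tending to one, $\xi^\circ$ satisfies the optimality conditions of the full, strictly convex problem. On that event $\hat\xi=\xi^\circ$, and both claims follow from (G.2). ∎

### H. Proof of Theorem 3.2

**Proof sketch:** we exhibit one solution, show that the kernel of $G$ has zero $j$th coordinate, and apply the delta method. Details follow.

By Assumption 1(b), there is $x$ with $\Gamma^\top x=\varphi$ and $x_j=0$. Then $\check Y-(\beta_2+x)^\top\check M=\eta-x^\top\varepsilon$. By independence, $E\{\check M_k\check M_l(\eta-x^\top\varepsilon)\}$ is zero for $k\ne l$ and equals $-x_kE(\varepsilon_k^3)$ for $k=l$. So $\theta=\beta_2+x$ is a solution, and $\theta_j=\beta_{2j}$.

Suppose $G\omega=0$. We have
$$E\{\check M\check M^\top(\omega^\top\check M)\}=\Gamma\,E\{UU^\top(\omega^\top\Gamma U)\}\,\Gamma^\top+\operatorname{diag}\{\omega_kE(\varepsilon_k^3)\}.$$
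The off-diagonal entries of the left side vanish, so the first matrix on the right is diagonal. Its columns lie in $\operatorname{col}\Gamma$, which contains no coordinate vector, so that matrix is zero. The $(j,j)$ entry now gives $\omega_jE(\varepsilon_j^3)=0$, whence $\omega_j=0$.

The entries of $(\hat G,\hat G_Y)$ are smooth functions of sample moments of order at most three. They are therefore jointly asymptotically normal around $(G,G_Y)$ at rate $\sqrt n$. With probability tending to one, the threshold retains exactly $k=\operatorname{rank}G$ singular values. Near $G$, the pseudo-inverse of the best rank-$k$ approximation is a smooth function of the matrix, since the $k$th singular value is separated from the smaller ones. Finally, $G^\dagger G_Y$ solves the system, so its $j$th coordinate is $\beta_{2j}$. The delta method completes the proof. ∎
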